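\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\let\Re\relax
\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\title{The bicolored tetrahedron equations from one Fourier integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Shim, Sun, Wang and Yagi showed that certain R-matrices of
  Teichm\"uller TQFT solve the bicolored tetrahedron equations exactly.
  We derive this theorem from a single Fourier integral, without Pachner
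  moves, tetrahedral symmetry or undetermined phases.  The proof applies
  whenever the dihedral angles are positive.
\end{abstract}

\section{Introduction}

Zamolodchikov's tetrahedron equation \cite{Z} does for lattice models in
three dimensions what the Yang--Baxter equation does in two.  On a
bipartite lattice it is replaced by a pair of equations, known as the
modified \cite{MS} or bicolored tetrahedron equations (BTEs).  Shim, Sun,
Wang and Yagi \cite{SSWY} constructed eight shaped cubes whose partition
functions in Teichm\"uller TQFT \cite{AK} solve the BTEs.

This paper gives a direct proof of their theorem
(Theorem~\ref{thm:main}).  It rests on two observations:
\begin{itemize}
\item The parameters of the R-matrices amount to an imaginary translation
  of the state variables, so they can all be set to zero
  (Lemma~\ref{lem:shift}).  The two sides of one BTE then become the same
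  integral.

\item The two sides of the other BTE then consist of the same six regular
  ideal octahedra, cut along different diagonals.  The weight of such an
  octahedron can be evaluated in closed form, and all three diagonals give
  the same answer (Lemma~\ref{lem:oct}).
\end{itemize}

The proof in \cite{SSWY} is the only earlier one known to us.  It joins
the two sides by gauge transformations and by twelve Pachner moves, chosen
according to the parameters, which must be generic.  The pentagon identity,
the tetrahedral symmetry and the gauge invariance of the TQFT then give the
BTEs up to a phase.  To find the phase, one embeds both sides in larger
pseudo-manifolds, shows that the phase is constant, and pairs off the moves
at special parameters.  We take from \cite{SSWY} the six octahedra and the
idea of specializing the parameters.  We use none of the invariance
theorems of the TQFT, and no unknown phase arises.  Other routes from the
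pentagon identity to the tetrahedron equation \cite{M,KS,Y} concern
different R-matrices.

Our tools are known.  Lemma~\ref{lem:shift} is a pointwise form of the
gauge computation of Andersen and Kashaev \cite{AK}.  Kashaev, Luo and
Vartanov \cite{KLV} treat gauge transformations as imaginary shifts in a
related model, and our handling of the interior vertex follows theirs.
Formula \eqref{eq:barnes} is a known hyperbolic analog of Barnes' first
lemma, and its derivation by Parseval's identity is the classical one.  The
five factors in it are reminiscent of the five-chiral description of the
octahedron in \cite[section 4.5]{DGG}.

Section~\ref{sec:cubes} describes the cubes in coordinates, and
section~\ref{sec:teich} proves the theorem.  The dodecahedra have an
interior vertex, which puts a common infinite factor on both sides of each
BTE.  This point is not discussed in \cite{SSWY}, so we also remove that
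factor and check that what remains converges.

Section~\ref{sec:general} proves the companion statement for an arbitrary
state integral model at generic parameters.  There we use the same moves as
\cite{SSWY} and claim no new idea.  That section is not needed for
Theorem~\ref{thm:main}.

\section{Shaped cubes and the BTEs}
\label{sec:cubes}

\subsection{Shaped cubes}

A \emph{shaped tetrahedron} has ordered vertices $0<1<2<3$, an orientation
sign $\eps=\pm1$, and positive angles $\alpha$, $\beta$, $\gamma$ with sum
$\pi$, placed on the edge pairs $\{01,23\}$, $\{02,13\}$, $\{03,12\}$.
Given real numbers $\theta_e$ on the edges, let $\Theta_1$, $\Theta_2$,
$\Theta_3$ be their sums over these three pairs.  The \emph{gauge
transformation} by $\theta$ is
\begin{equation}
  \label{eq:gauge}
  (\alpha,\beta,\gamma)\mapsto(\alpha,\beta,\gamma)
  +\eps\,(\Theta_3-\Theta_2,\ \Theta_1-\Theta_3,\ \Theta_2-\Theta_1)\,.
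\end{equation}

Let $b_1,\dots,b_4\in\R^3$ be the vertices of a regular tetrahedron
centered at the origin $o$, and put $a_i=-b_i$ and $c_{ij}=b_i+b_j$.  In
these symbols, $\{i,j,k,l\}=\{1,2,3,4\}$.  Fix either orientation of
$\R^3$.  Order the fifteen points $o$, $a_i$, $b_i$, $c_{ij}$ by the linear
function that takes the values $-3,4,-6,5$ at $b_1,b_2,b_3,b_4$.

The $l$-th \emph{cube} is the parallelepiped spanned by $b_i$, $b_j$,
$b_k$.  It has two triangulations, exchanged by its central inversion
$x\mapsto a_l-x$:
\begin{equation}
  \label{eq:cubes}
  \begin{aligned}
    \Delta_l&\colon&&\{o,a_l,b_i,b_j\}\,,&&\{c_{ij},a_l,b_i,b_j\}\,,\\
    \Delta_l^*&\colon&&\{o,a_l,c_{ik},c_{jk}\}\,,&&\{o,b_k,c_{ik},c_{jk}\}\,.
  \end{aligned}
\end{equation}
Here $\{i,j\}$ runs over the three pairs not containing $l$.  In each
tetrahedron, put the angle $\pi/2$ on the edge joining the last two listed
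vertices and on the opposite edge, and $\pi/4$ elsewhere.  We call these
the \emph{initial angles}.  Then apply \eqref{eq:gauge} with
\begin{equation}
  \label{eq:params}
  \theta_e=
  \begin{cases}
    s_m & \text{if $e$ is parallel to $b_m$, $1\le m\le4$}\,,\\
    t_{ij} & \text{if $e$ is parallel to $b_i-b_j$, $i,j\ne l$}\,,\\
    u_{ij} & \text{if $e$ is parallel to $b_i+b_j$, $i,j\ne l$}\,.
  \end{cases}
\end{equation}
The parameters $s_m$, $t_{ij}=t_{ji}$, $u_{ij}=u_{ji}$ are \emph{allowed}
if all resulting angles are positive.  The allowed parameters form an open
convex set containing zero.

These are the shaped cubes of \cite[section 3.2]{SSWY}.%
\footnote{They are defined there by figures, which we follow.  In the
  displayed formula for $R^{[1]}$ in \cite[section 4.2]{SSWY}, the constant
  $\frac14$ stands in the last two factors, whereas the figures put it in
  the first two.}
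The R-matrices $R^{[0]}$, $\dot R^{[1]}$, $\ddot R^{[0]}$,
$\dddot{R}{}^{[1]}$ are the partition functions of $\Delta_4$, $\Delta_3$,
$\Delta_2$, $\Delta_1$.  Those of the opposite colors are the partition
functions of $\Delta_4^*$, $\Delta_3^*$, $\Delta_2^*$, $\Delta_1^*$.

\subsection{The two sides of the BTEs}
\label{sec:sides}

For $\sigma\in\Z/2\Z$, the equation BTE[$\sigma$] is
\begin{equation}
  R^{[\sigma]}_{(123)}\dot R^{[\sigma+1]}_{(124)}
  \ddot R^{[\sigma]}_{(134)}\dddot{R}{}^{[\sigma+1]}_{(234)}
  =
  \dddot{R}{}^{[\sigma]}_{(234)}\ddot R^{[\sigma+1]}_{(134)}
  \dot R^{[\sigma]}_{(124)}R^{[\sigma+1]}_{(123)}\,,
\end{equation}
where multiplying R-matrices means gluing cubes along their common faces.
It equates the partition functions of two shaped triangulations $X_\sigma$,
$X_\sigma'$ of the rhombic dodecahedron with vertices $a_i$, $b_i$,
$c_{ij}$:
\begin{equation}
  X_0=\bigcup_l\Delta_l\,,\quad
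  X_0'=\bigcup_l(\Delta_l^*+b_l)\,,\qquad
  X_1=\bigcup_l\Delta_l^*\,,\quad
  X_1'=\bigcup_l(\Delta_l+b_l)\,.
\end{equation}
The parameters \eqref{eq:params} agree on edges shared by cubes.  Since
$\Delta_l^*+b_l=-\Delta_l$, the map $x\mapsto-x$ carries $X_\sigma$ to
$X_\sigma'$ and preserves initial angles and parameters.  We read off the
following facts from \eqref{eq:cubes}.
\begin{enumerate}
\item[(a)] $X_\sigma$ and $X'_\sigma$ have the same boundary, with the same
  parameters.  Indeed, a boundary rhombus with sides parallel to $b_i$,
  $b_j$ is cut in the direction $b_i+b_j$ if $\sigma=0$, and $b_i-b_j$ if
  $\sigma=1$.

\item[(b)] $X_1$ and $X_1'$ are both the cone from $o$ over this boundary,
  with the same initial angles.

\item[(c)] $X_0$ and $X_0'$ are both the union of the six octahedra
  $O_{ij}$ with diagonals $oc_{ij}$, $b_ib_j$, $a_ka_l$.  Each $O_{ij}$ is
  cut into four tetrahedra, along $b_ib_j$ in $X_0$ and along $a_ka_l$ in
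  $X_0'$.  All four have initial angle $\pi/2$ on that diagonal.
\end{enumerate}
Each $O_{ij}$ is centrally symmetric and the ordering comes from a linear
function.  Hence, if its vertices are numbered $0<1<\dots<5$, its diagonals
are $05$, $14$ and $23$.

\section{Exact solution by Teichm\"uller TQFT}
\label{sec:teich}

\subsection{The tetrahedral weight}

Fix $\bb$ with $\eta:=(\bb+\bb^{-1})/2>0$.  \emph{In this section all
angles and gauge parameters are multiplied by $\eta/\pi$}, so that
$\alpha+\beta+\gamma=\eta$.  In terms of Faddeev's quantum dilogarithm
$\Phi_\bb$, define the double sine function $S$ and an even function
$G_\mu$ by
\begin{equation}
  S(z)=\frac{e^{\pi\ii(2\eta^2-1)/12-\pi\ii(z-\eta)^2/2}}
            {\Phi_\bb(\ii(z-\eta))}\,,
  \qquad
  G_\mu(x)=S(\mu+\ii x)S(\mu-\ii x)\,.
\end{equation}
The function $S$ is holomorphic for $0<\Re z<2\eta$.  It satisfies
$\overline{S(z)}=S(\bar z)$ and
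$|S(\alpha+\ii x)|=O(e^{-\pi(\eta-\alpha)|x|})$ for real $x$, locally
uniformly in $\alpha$.  Apart from these standard properties we need only
the integral analog of Ramanujan's summation formula:
\begin{equation}
  \label{eq:fourier}
  \int_\R G_\mu(x)\,e^{2\pi\ii kx}\,dx=S(2\mu)\,G_{\eta-\mu}(k)\,,
  \qquad \Re\mu>0\,,\quad |\Im k|<\eta-\Re\mu\,.
\end{equation}
See the appendix of \cite{FKV}, or \cite[eq.~(A.23)]{BDKK}, where
$S_2=1/S$.

Teichm\"uller TQFT has a real variable $x_{pqr}$ on each face $p<q<r$.  In
a tetrahedron, write $x_n$ for the variable opposite to vertex $n$, and put
$w=x_3-x_2$.  The weight of the tetrahedron is $\delta(x_0-x_1+x_2)\,W(x)$,
where \cite{AK}
\begin{equation*}
  W=\frac{\exp\bigl(2\pi\ii x_0w+2\pi\gamma w
    +\pi\ii\bigl[\alpha\gamma+\tfrac13\eta(\alpha-\gamma)
    -\tfrac1{12}(2\eta^2+1)\bigr]\bigr)}
  {\Phi_\bb(w+\ii(\alpha-\eta))}
\end{equation*}
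if $\eps=1$, and $W$ is the complex conjugate of this if $\eps=-1$.  (The
displayed expression is $e^{2\pi\ii x_0w}\tilde\psi'_{a,c}(w)$ in the
notation of \cite{AK,SSWY}, with $a=\alpha/2\eta$ and $c=\gamma/2\eta$.)
In terms of $S$,
\begin{equation}
  \label{eq:W}
  W=S(\alpha-\ii\eps w)\exp\Bigl(\pi(\gamma-\beta)w
  +\frac{\pi\ii\eps}{2}\bigl[4x_0w-w^2
  +(\gamma-\beta)(\alpha-\tfrac\eta3)\bigr]\Bigr)\,.
\end{equation}
We use this formula for complex $x$ as well.  For real $x$ it gives
\begin{equation}
  \label{eq:decay}
  |W|=O\bigl(e^{-2\pi\min(\beta,\gamma)|w|}\bigr)\,,
\end{equation}
locally uniformly in the angles.  A partition function is the integral of
the product of the weights over the variables on the internal faces.

\subsection{The parameters as a translation}

Given gauge parameters $\theta$, assign to each face $p<q<r$ the numbers
\begin{equation}
  \xi_{pqr}=\theta_{qr}-\theta_{pr}\,,\qquad
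  \zeta_{pqr}=\theta_{pr}-\theta_{pq}\,.
\end{equation}

\begin{lemma}
  \label{lem:shift}
  Let $W$ belong to a tetrahedron with angle $\alpha_e$ on edge $e$, and
  let $W^\theta$ belong to its gauge transform.  If $x_0-x_1+x_2=0$, then
  \begin{equation*}
    W^\theta(x)=W(x+\ii\xi)\,
    \exp\Bigl(-2\pi\eps\sum_{n=0}^3(-1)^n\zeta_n(x_n+\tfrac\ii2\xi_n)
    +\pi\ii\sum_e\theta_e(\tfrac\eta3-\alpha_e)\Bigr)\,.
  \end{equation*}
\end{lemma}

\begin{proof}
  The gauge transformation adds $\eps\kappa$ to $\alpha$ and $\eps\lambda$
  to $\gamma-\beta$, where $\kappa=\Theta_3-\Theta_2$ and
  $\lambda=\Theta_2+\Theta_3-2\Theta_1$.  From the definitions,
  \begin{equation*}
    \xi_0-\xi_1+\xi_2=0\,,\quad
    \xi_3-\xi_2=\zeta_1-\zeta_0=\kappa\,,\quad
    \zeta_2-\zeta_1=\zeta_3\,,\quad
    \lambda=\kappa+2\zeta_3-2\xi_0\,.
  \end{equation*}
  So $W^\theta(x)$ and $W(x+\ii\xi)$ have the same factor $S$, and their
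  exponents in \eqref{eq:W} differ by
  \begin{equation*}
    2\pi\eps\bigl[\zeta_3(w+\tfrac\ii2\kappa)
    +\kappa(x_0+\tfrac\ii2\xi_0)\bigr]
    +\frac{\pi\ii}2\bigl[\lambda(\alpha-\tfrac\eta3)
    -\kappa(\gamma-\beta)\bigr]\,.
  \end{equation*}
  The first term is the sum over $n$ with $x_1$ and $\xi_1$ eliminated.
  The second is the sum over $e$, because $\alpha+\beta+\gamma=\eta$.
\end{proof}

Let $X$ be $X_\sigma$ or $X_\sigma'$.  Let $V$ be the space of real face
variables with $x_0-x_1+x_2=0$ in every tetrahedron; it contains $\xi$.
Write $x_\partial$ for the boundary part of $x$, and $F_\theta$ for the
product of the $24$ functions $W$ at parameters $\theta$.  The two
tetrahedra at an internal face give it opposite signs $\eps(-1)^n$.
Multiplying Lemma~\ref{lem:shift} over all tetrahedra therefore yields
\begin{equation}
  \label{eq:global}
  F_\theta(x)=E_\theta(x_\partial)\,F_0(x+\ii\xi)\,,\qquad x\in V\,,
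\end{equation}
where $E_\theta$ is the exponential of an affine function.

\emph{Both $\xi_\partial$ and $E_\theta$ are the same for $X_\sigma$ and
$X'_\sigma$.}  The face terms agree by (a).  The sums of
$\theta_e(\eta/3-\alpha_e)$ agree because they involve only initial angles
and parameters, which $x\mapsto-x$ preserves.

\subsection{The regular octahedron}

Put $H_\mu(x)=G_\mu(x)e^{-2\pi\mu x}$ for $\Re\mu=\eta/4$.  This function
decays exponentially.  By \eqref{eq:fourier} at $k+\ii\mu$, its Fourier
transform is
\begin{equation}
  \label{eq:Hhat}
  \widehat H_\mu(k)=S(2\mu)\,S(\eta-2\mu+\ii k)\,S(\eta-\ii k)\,.
\end{equation}
Let also $\Re\nu=\eta/4$, and let $m$ be real.  The inversion relation
$S(\eta-\ii k)S(\eta+\ii k)=1$ and Parseval's identity give
\begin{equation}
  \label{eq:barnes}
  \begin{aligned}
    J(m)&:=\int_\R H_\mu(x-m)H_\nu(x)\,dx\\
    &\phantom{:}=S(2\mu)S(2\nu)\int_\R
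    S(\eta-2\mu+\ii k)S(\eta-2\nu-\ii k)\,e^{2\pi\ii km}\,dk\\
    &\phantom{:}=e^{2\pi(\mu-\nu)m}\,
    S(2\mu)\,S(2\nu)\,S(2\eta-2\mu-2\nu)\,G_{\mu+\nu}(m)\,.
  \end{aligned}
\end{equation}
The last step is \eqref{eq:fourier} for $G_{\eta-\mu-\nu}$, in the real
variable $k+\ii(\mu-\nu)$.

\begin{lemma}
  \label{lem:oct}
  Take an oriented octahedron with vertices $0<\dots<5$ and diagonals $05$,
  $14$, $23$.  Cut it along one diagonal into four tetrahedra, each with
  angle $\eta/2$ on that diagonal and its other two angles equal to
  $\eta/4$.  The partition function does not depend on the diagonal.
\end{lemma}

\begin{proof}
  Reversing the orientation conjugates all weights, so one orientation
  suffices.  Name the boundary variables
  \begin{alignat*}{4}
    x_{012}&=A\,,&\qquad x_{024}&=C+P\,,&\qquad
    x_{125}&=P\,,&\qquad x_{245}&=U-P\,,\\
    x_{013}&=B\,,& x_{034}&=D+Q\,,&
    x_{135}&=Q\,,& x_{345}&=U'-Q\,.
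  \end{alignat*}
  Three of the delta functions express the internal variables through one
  variable $t$, with unit Jacobian:
  \begin{align*}
    05&\colon\ (x_{015},x_{025},x_{035},x_{045})
    =(t,\ P+t,\ Q+t,\ U+t)\,,\\
    14&\colon\ (x_{014},x_{124},x_{134},x_{145})
    =(t,\ P+C-t,\ Q+D-t,\ U)\,,\\
    23&\colon\ (x_{123},x_{023},x_{235},x_{234})
    =(P+C-t,\ P+B+C-t,\ Q-P,\ Q-P+D-C)\,.
  \end{align*}
  In each case the fourth delta function becomes $\delta(U-U')$.  The data
  entering \eqref{eq:W} are:
  \begin{equation*}
    \begin{array}{c|ccccll}
      \text{diagonal}&\text{tetrahedron}&\eps&\alpha&\gamma-\beta&w&x_0\\
      \hline
      05&0125&+&\eta/4&\eta/4&A-t&P\\
        &0135&-&\eta/4&\eta/4&B-t&Q\\
        &0245&+&\eta/4&\eta/4&C-t&U-P\\
        &0345&-&\eta/4&\eta/4&D-t&U-Q\\
      \hline
      14&0124&+&\eta/4&-\eta/4&A-t&P+C-t\\
        &0134&-&\eta/4&-\eta/4&B-t&Q+D-t\\
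        &1245&+&\eta/4&-\eta/4&C-t&U-P\\
        &1345&-&\eta/4&-\eta/4&D-t&U-Q\\
      \hline
      23&0123&+&\eta/2&0&A-B&P+C-t\\
        &2345&-&\eta/2&0&D-C&U-Q\\
        &1235&+&\eta/4&\eta/4&C-t&Q-P\\
        &0234&-&\eta/4&\eta/4&B-t&Q-P+D-C
    \end{array}
  \end{equation*}
  The constants $(\gamma-\beta)(\alpha-\eta/3)$ cancel in pairs.  With
  $L=P(A-C)-Q(B-D)+U(C-D)$, the sum $\sum\eps x_0w$ equals
  \begin{equation*}
    L\,,\qquad L+(A-t)(C-t)-(B-t)(D-t)\,,\qquad L+(A-B)(C-t)+(C-D)(B-t)
  \end{equation*}
  in the three cases.  Drop the common factor $\delta(U-U')e^{2\pi\ii L}$
  and call the remaining integrals over $t$ $I_{05}$, $I_{14}$, $I_{23}$.
  Put
  \begin{equation*}
    \mu=\tfrac\eta4-\tfrac\ii2(A-B)\,,\quad
    \nu=\tfrac\eta4-\tfrac\ii2(C-D)\,,\quad
    m_1=\tfrac12(A+B)\,,\quad m_2=\tfrac12(C+D)\,,
  \end{equation*}
  and $m=m_1-m_2$.  We show that all three integrals equal $J(m)$.

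  \emph{Diagonal $05$.}  In the first two rows the factors $S$ multiply to
  $G_\mu(t-m_1)$, and the exponents add up to
  \begin{equation}
    \label{eq:pair}
    \tfrac{\pi\eta}4(A+B-2t)-\tfrac{\pi\ii}2\bigl[(A-t)^2-(B-t)^2\bigr]
    =-2\pi\mu(t-m_1)\,.
  \end{equation}
  These rows thus give $H_\mu(t-m_1)$.  The other two give $H_\nu(t-m_2)$,
  so $I_{05}=J(m)$.

  \emph{Diagonal $14$.}  Write $2(A-t)(C-t)=(A-t)^2+(C-t)^2-(A-C)^2$, and
  likewise for $B$, $D$.  We get the same factors $S$ as before, the
  exponents \eqref{eq:pair} with the opposite sign, and an extra factor
  $e^{-\pi\ii[(A-C)^2-(B-D)^2]}=e^{4\pi(\mu-\nu)m}$.  Since $G$ is even,
  \eqref{eq:barnes} gives
  \begin{equation*}
    I_{14}=e^{4\pi(\mu-\nu)m}\int_\R H_\mu(m_1-t)H_\nu(m_2-t)\,dt
    =e^{4\pi(\mu-\nu)m}J(-m)=J(m)\,.
  \end{equation*}

  \emph{Diagonal $23$.}  The first two rows have the factors $S(2\mu)$ and
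  $S(2\nu)$.  As in \eqref{eq:pair}, the last two give
  $H_\rho(t-\frac12(B+C))$ with $\rho=\frac\eta4-\frac\ii2(C-B)$.  Hence,
  with $k=B-A+D-C$,
  \begin{equation*}
    I_{23}=e^{-\frac{\pi\ii}2[(A-B)^2-(C-D)^2]+\pi\ii(A-B-C+D)(C-B)}\,
    S(2\mu)\,S(2\nu)\,\widehat H_\rho(k)\,.
  \end{equation*}
  The exponential equals $e^{2\pi(\mu-\nu)m}$.  Since
  $2\rho=\mu+\nu+\ii m$ and $\ii k=2\mu+2\nu-\eta$, formula
  \eqref{eq:Hhat} reads
  $\widehat H_\rho(k)=G_{\mu+\nu}(m)\,S(2\eta-2\mu-2\nu)$.  So
  $I_{23}=J(m)$.
\end{proof}

\subsection{The R-matrices solve the BTEs}

We first say precisely what the two sides mean.  Let $\theta$ be a constant
$\tau$ on the edges at $o$ and zero elsewhere.  This changes no angle, and
$E_\theta=1$.  Moreover $\xi=\tau v$, where $v_{pqr}$ is $1$ if $q=o$, is
$-1$ if $p=o$, and is $0$ otherwise.  By Lemma~\ref{lem:shift}, for any
angles the product $F$ of the functions $W$ satisfies
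$F(x+\ii\tau v)=F(x)$.  As $F(x+zv)$ is entire in $z$, it is constant.

Each side of a BTE, read literally, thus contains the volume of the line
$\R v$ as an infinite factor.  We cancel it and define the distribution
$Z_\theta(X)$ by
\begin{equation}
  \label{eq:Z}
  \langle Z_\theta(X),f\rangle
  =\int_{V/\R v}f(x_\partial)\,F_\theta(x)\,dx\,,\qquad f\in C_c^\infty\,,
\end{equation}
with the measure given by the delta functions.  Concretely, one sets to
zero the variable on any one face where $v=\pm1$ and omits its integration.
Equality of the distributions \eqref{eq:Z} gives the formal equation of
\cite{SSWY} when the common factor is restored.

The next lemma shows that the measure is well defined, and that the norm of
$x\in V/\R v$ is bounded by a multiple of $|x_\partial|+\sum|w|$.  By
\eqref{eq:decay}, the integral \eqref{eq:Z} then converges absolutely,
locally uniformly in the angles.  The lemma has no other use.

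\begin{lemma}
  \label{lem:conv}
  The $24$ linear forms $x_0-x_1+x_2$ are independent.  If $x\in V$ has
  $x_\partial=0$ and $w=0$ in every tetrahedron, then $x\in\R v$.
\end{lemma}

\begin{proof}
  The form of a tetrahedron with top vertex $q$ involves only faces with
  top vertex $q$, and it is the boundary of a triangle in the link of $q$.
  A linear relation would give a nonzero $2$-cycle in the part of some link
  below $q$.  There is none, since the link is a disk or, for $q=o$, a
  sphere that also has vertices above $o$.

  In the table above, the four conditions $w=0$ mean $A=B=C=D=t$ for each
  diagonal.  So recutting every $O_{ij}$ along $oc_{ij}$ preserves the
  dimension of the space of solutions, and we may assume that $X$ is a cone
  from $o$.  For a boundary edge $pq$, let $y_{pq}$ be the variable on the
  face $\{o,p,q\}$, negated if $o$ is its middle vertex.  For a boundary
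  triangle $p<q<r$, the two equations of the tetrahedron $\{o,p,q,r\}$ are
  \begin{equation*}
    y_{pr}=y_{qr}\,,\qquad
    y_{pq}=\begin{cases}0&\text{if }q<o\,,\\
    y_{qr}&\text{if }q>o\,.\end{cases}
  \end{equation*}
  By the first, $y_{pq}$ does not change as $p$ moves around $q$ while
  staying below $q$.  If $q$ is the highest vertex, all $y_{pq}$ are
  therefore equal.  Otherwise, by convexity, we reach a neighbor $r>q$, and
  the second equation applies.  By downward induction on $q$, one number
  determines $x$.
\end{proof}

\begin{theorem}[{\cite[Propositions 3.1 and 4.1]{SSWY}}]
  \label{thm:main}
  For all allowed parameters, the R-matrices of Teichm\"uller TQFT satisfy
  both BTEs exactly: $Z_\theta(X_\sigma)=Z_\theta(X'_\sigma)$ for
  $\sigma=0,1$.
\end{theorem}

\begin{proof}
  Suppose first that the parameters vanish.  For $\sigma=1$ the two sides
  are the same integral, by (b).  For $\sigma=0$, fix the variable on the
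  face $\{o,a_1,b_2\}$, which lies between two octahedra, and integrate
  first inside each octahedron.  By (c) and Lemma~\ref{lem:oct}, the two
  sides become the same integral.

  For general parameters and $X=X_\sigma$ or $X_\sigma'$, consider
  \begin{equation*}
    g_X(z)=\int_{V/\R v}f(x_\partial)\,F_0(x+z\xi)\,dx\,.
  \end{equation*}
  The parameters $\tau\theta$ are allowed for $\tau$ in an open interval
  containing $[0,1]$.  Apply \eqref{eq:global} to $\tau\theta$ with
  $\tau=\Im z$.  It shows that the integral converges locally uniformly, so
  $g_X$ is holomorphic on a strip containing $0\le\Im z\le1$.  For real
  $z$, a translation of $x$ gives
  $g_X(z)=\langle Z_0(X),f(\,\cdot-z\xi_\partial)\rangle$, which is the
  same for both choices of $X$.  By the identity theorem, so is
  $g_X(\ii)=\langle Z_\theta(X),f/E_\theta\rangle$.  The factor $E_\theta$
  is common to both sides and $f$ is arbitrary, so the theorem follows.
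\end{proof}

\section{Other state integral models}
\label{sec:general}

We return to angles with sum $\pi$.  A \emph{shaped $2$--$3$ move} replaces
two tetrahedra with a common face by three with a common edge.  It keeps
all angles positive, preserves the total angles at the old edges, and gives
the new edge total angle $2\pi$.  In \cite{SSWY}, a \emph{state integral
model} is a model whose partition function is invariant under these moves
and under gauge transformations on internal edges.

Let the three tetrahedra have angles $(\pi-x_m-y_m,x_m,y_m)$, $m=1,2,3$, in
cyclic order from the common edge.  The six angles of the two tetrahedra
are then $x_m+y_n$, $m\ne n$, so the $3$--$2$ move at an edge of total
angle $2\pi$ is always possible.  Conversely, given the two tetrahedra,
these six equations have a real solution, unique up to
$(x_m,y_m)\mapsto(x_m+\tau,y_m-\tau)$.  The numbers $\pi-x_m-y_m$ are the
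total angles at the edges of the common face.  If all three are less than
$\pi$, then $\min x_m+\min y_n>0$, and a suitable $\tau$ makes the
$2$--$3$ move possible.

\begin{proposition}[{\cite[Proposition 3.1]{SSWY}}]
  Suppose that the parameters are allowed and that $u_{12}+u_{34}$,
  $u_{13}+u_{24}$, $u_{14}+u_{23}$ are distinct.  Then the R-matrices of
  every state integral model satisfy both BTEs.
\end{proposition}

\begin{proof}
  By (a) and (b), $X_1$ and $X_1'$ differ by gauge transformations on
  internal edges.

  For BTE[0], fix $O_{ij}$.  The change \eqref{eq:gauge} of the angle at an
  edge is a sum of two terms, one for each face containing the edge, and
  these terms cancel across glued faces.  So the cut diagonal has total
  angle $2\pi$, and the twelve edges of $O_{ij}$ have the same total angles
  in its two triangulations.  In $X_0$, the two tetrahedra containing $o$
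  and the two containing $c_{ij}$ have total angles
  $\pi\pm(u_{ik}+u_{jl}-u_{il}-u_{jk})$ at $b_ib_j$.  Choose the pair for
  which this is less than $\pi$.  At the other two edges of its common face
  the total angles are also less than $\pi$, being single dihedral angles
  in $X_0'$.

  Apply the $2$--$3$ move to this pair and then the $3$--$2$ move at
  $b_ib_j$.  Now $O_{ij}$ is cut along $a_ka_l$, with the same twelve total
  angles as in $X_0'$.  Four of these fix the angles at $a_ka_l$, and the
  other eight fix the remaining angles once one is chosen.  This last
  freedom is the gauge transformation on $a_ka_l$.
\end{proof}

The number of moves cannot be reduced, since six edges must be removed and
six created.

\section{Conclusions}

In Teichm\"uller TQFT, the BTEs come down to the closed formula
\eqref{eq:barnes} for the regular ideal octahedron, and hence to the
Fourier integral \eqref{eq:fourier}.  The calculation takes place at zero
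parameters, where the moves of section~\ref{sec:general} would produce a
flat tetrahedron, and it covers the nongeneric parameters along with the
generic ones.

The proof does not bear on the integrability of the lattice models.  The
criterion in \cite{SSWY} assumes that certain R-matrices are invertible,
and any attempt to apply it will have to take account of the infinite
factor removed in \eqref{eq:Z}.

\end{document}
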